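\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}
\usepackage{parskip}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mini}{\mathrm{mini}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Howe duality and distinction for $\SL_3$ dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Howe duality for the $p$-adic dual pairs $\SL_3\times\SL_6$ in $E_7$ and $\SL_3\times E_6$ in $E_8$, for all irreducible representations. It always holds for the first pair and fails in exactly two instances for the second. We also decide when the big theta lift from $\SL_3$ is irreducible. As an application, we show that every irreducible representation of $E_6$ has at most one $F_4$-invariant functional, up to scalars, and we list the representations that have one. This removes the unitarity, genericity and hermitian hypotheses from results of Baki\'c, Gan and Savin.
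\end{abstract}
\maketitle

\section*{Introduction}

Over a $p$-adic field $F$, the split group of type $E_n$, $n=7,8$, contains a dual pair $\SL_3\times G$ with $G$ split and simply connected. The group $G$ acts on a cubic Jordan algebra, and the stabilizer $H$ of an element of non-zero norm is a symmetric subgroup. The following table lists these groups, together with the Levi factor $L$ of a maximal parabolic $Q\subset G$ and two constants.
\[
\begin{array}{c||c|c|c|c|c}
n & G & H & L & d & h=d/2\\ \hline
7 & \SL_6 & \Sp_6 & A_1\times A_3 & 2 & 1\\ \hline
8 & E_6 & F_4 & D_5 & 4 & 2
\end{array}
\]
Let $\Pi$ be the minimal representation of $E_n$. For a finite-length representation $\sigma$ of $\SL_3$, put $\Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{\SL_3}$, and let $\theta(\sigma)$ be its maximal semisimple quotient.

Baki\'c, Gan and Savin \cite{BGS} proved that $\Theta(\sigma)$ is irreducible, and that $\sigma\mapsto\Theta(\sigma)$ is injective, as $\sigma$ runs over the irreducible \emph{unitarizable generic} representations. They also proved that $\dim\Hom_H(\pi,\mathbb C)\le 1$ for irreducible \emph{hermitian} representations $\pi$ of $G$. Our aim is to treat all irreducible $\sigma$ and $\pi$. (For $n=6$ the correspondence is already complete, by \cite[\S5]{BGS}.)

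We write characters of $F^\times$ additively, with a real number $s$ standing for $|\cdot|^s$. A triple $\chi$ of characters gives a principal series $I(\chi)$ of $\SL_3$. Our first result, proved in \S\ref{S:howe}, is:

\begin{mainthm}\label{T:A}
Let $\sigma$ and $\sigma'$ be irreducible representations of $\SL_3$.
\begin{enumerate}[(i)]
\item $\Theta(\sigma)$ is non-zero and of finite length. The representation $\theta(\sigma)$ is irreducible, unless $G=E_6$ and $\sigma$ is trivial.
\item If $\theta(\sigma)$ and $\theta(\sigma')$ have a common summand then $\sigma\cong\sigma'$, unless $G=E_6$ and $\sigma,\sigma'$ are the non-generic constituents of $I(5,4,0)$ and $I(5,1,0)$.
\end{enumerate}
\end{mainthm}

Both exceptions occur, as was found in \cite{BGS}: $\theta(1)$ has two summands, and the two representations in (ii) lift to the minimal representation of $E_6$. The theorem says that there are no others.

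Let $\sigma_\pm$ be the spherical constituent of $I(h,\pm(h-1),-h)$. It is not generic, and for $G=\SL_6$ it is trivial. In \S\ref{S:big} we prove:

\begin{mainthm}\label{T:B}
Let $\sigma$ be an irreducible representation of $\SL_3$. Then $\Theta(\sigma)$ is reducible if and only if $\sigma$ is one of $1,\sigma_+,\sigma_-$, or a constituent of $I(h,u,-h)$ for a character $u\neq\pm(h-1)$.
\end{mainthm}

The conjugacy class of $H$ determines a Whittaker datum $(U,\psi)$ for $\SL_3$; see \cite[\S2.1]{BGS}. Let $\varpi$ be the fundamental weight attached to $Q$, and let $D(u)=\Ind_Q^G(u\circ\varpi)$. The third result, proved in \S\ref{S:pp}, classifies the $H$-distinguished representations:

\begin{mainthm}\label{T:C}
For every irreducible representation $\pi$ of $G$,
\[
\dim\Hom_H(\pi,\mathbb C)=\dim\Hom_H(\pi^\vee,\mathbb C)\le 1.
\]
The dimension is one precisely in the following two disjoint cases:
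\begin{enumerate}[(i)]
\item $\pi\cong\theta(\sigma)$ for an irreducible $\psi$-generic $\sigma$, which is then unique;
\item $\pi\cong D(\pm(h-1))\cong\theta(\sigma_\pm)$.
\end{enumerate}
\end{mainthm}

In particular, $(E_6,F_4)$ is a Gelfand pair over every $p$-adic field. Exactly two distinguished representations of $E_6$ are not lifts of generic representations, and neither is hermitian. For $G=\SL_6$ the representation $D(0)$ is unitary, so it is an exception to the second assertion of \cite[Theorem B]{BGS}. It is excluded from Proposition 9.5 of that paper, where the assertion is proved.

The main interest of Theorem \ref{T:C} lies in the case $G=E_6$. Uniqueness of symplectic periods on $\GL_{2n}$ is due to Heumos and Rallis \cite{HR90}, and the distinguished representations of $\GL_6$ were listed by Mitra \cite{Mi14}. Gan and Gomez \cite{GG14} related $L^2(G/H)$ to $\SL_3$ by means of the same dual pairs. Over $\mathbb C$, the Gelfand property of symmetric pairs is the subject of \cite{LXY,Ge}. Wang \cite{Wa} has computed lifts of principal series for another $p$-adic dual pair in $E_7$, and found multiplicity two for $(\Spin_8,G_2)$.

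We build on the computations of \cite{BGS}, and on the period ping-pong used there and in \cite{GS23}. The new ingredient is a count of exponents in a degenerate principal series of corank two. It comes down to finding the integral points on the ellipse $(s+t-d+1)^2=st$. For $E_6$ there are three more points than for $\SL_6$, and they produce the exceptions in Theorem \ref{T:A}. Bounding the number of quotients by counting exponents is a standard device, used for maximal parabolics of $E_6$ in \cite{HS20}. Combining Jacquet modules with a duality involution is familiar from the classical theory \cite{Min08,GT16}.

\subsection*{Overview}
Section \ref{S:known} collects background, and Section \ref{S:exp} contains the count of exponents. In Section \ref{S:ps} we lift full principal series and establish two formal properties of the functor $\Theta$. Howe duality is proved in Section \ref{S:howe}. Section \ref{S:big} deals with the representations that ping-pong does not reach, and with reducibility of $\Theta(\sigma)$. Periods are the subject of Section \ref{S:pp}.

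\subsection*{Notation and conventions}
The field $F$ has characteristic $0$ and arbitrary residual characteristic. Representations are smooth and complex. Parabolic induction and Jacquet functors are normalized.

For a split group with a fixed Borel subgroup $B$, the \emph{exponents} of a finite-length representation are the composition factors of its Jacquet module for the \emph{opposite} Borel $\bar B$. By Frobenius reciprocity and second adjointness, an irreducible representation has the exponent $\mu$ if and only if it embeds in $\Ind_{\bar B}(\mu)$, and if and only if it is a quotient of $\Ind_B(\mu)$.

In $\SL_3$, the group $B=TU$ is upper triangular. A character of $T$ is a triple $\chi=(\chi_1,\chi_2,\chi_3)$, modulo adding the same character to all entries. We put $\chi_{ij}=\chi_i-\chi_j$, $w_0\chi=(\chi_3,\chi_2,\chi_1)$ and
\[
I(\chi)=\Ind_{\bar B}^{\SL_3}(\chi)\cong\Ind_B^{\SL_3}(w_0\chi).
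\]
The stabilizer of $\chi$ in $S_3$ is denoted $S_\chi$. Finally, $e=d-1$ and $m(\pi)=\dim\Hom_H(\pi,\mathbb C)$.

\section{Some known results}\label{S:known}

\subsection{The correspondence}
We say that an irreducible representation of $\SL_3$ \emph{lies in the boundary} if it has an exponent of the form $(h,u,-h)$. The numbers in parentheses below refer to \cite{BGS}. Its results on Jacquet modules are recalled where we use them.

\begin{thm}[Baki\'c--Gan--Savin]\label{T:BGS}
Let $\sigma$ and $\pi$ be irreducible representations of $\SL_3$ and $G$.
\begin{enumerate}[(a)]
\item If $\sigma$ is tempered, then $\Theta(\sigma)$ is irreducible and unitarizable. Distinct tempered representations have distinct lifts. If $\sigma$ is supercuspidal, the cuspidal support of $\Theta(\sigma)$ is on a Levi of type $A_2\times A_2$. \textup{(Theorem A, Proposition 10.1.)}
\item $\Theta(\pi)=(\Pi\otimes\pi^\vee)_G$ has finite length, and $\dim\Theta(\pi)_{U,\psi}=m(\pi^\vee)$. \textup{(Proposition 4.1, \S9.1.)}
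\item If $\sigma$ is not in the boundary, then $m(\Theta(\sigma))\le\dim\sigma_{U,\psi}\le 1$. \textup{(Proposition 2.2, \S9.1, Lemma 9.3.)}
\item The trivial representation of $G$ is a quotient of $\Theta(I(d,0,-d))$. \textup{(Proposition 4.7.)}
\item If $G=E_6$, then $\Theta(1)=\pi_{21}\oplus\pi_{57}$, where $\pi_r$ is irreducible with $r$ exponents. \textup{(Proposition 4.5.)}
\end{enumerate}
\end{thm}

In \cite{BGS}, the hypothesis in (c) is that $\sigma$ is not a quotient of either of two representations. One is induced from a module for $B/U$ on which $\diag(a,1,a^{-1})$ acts by $|a|^d$. The other is $I(d,0,-d)$, which is irreducible and has the exponent $(d,-d,0)$. In both cases every irreducible quotient lies in the boundary in our sense.

\subsection{Principal series of $\SL_3$}\label{SS:sl3}
If $|S_\chi|>2$, then $\chi=(0,\mu,2\mu)$ with $3\mu=0$, and $I(\chi)$ is tempered. Assume $|S_\chi|\le2$. The constituents of the corresponding principal series of $\GL_3$ have no self-twists, so they stay irreducible on $\SL_3$. Zelevinsky's classification \cite{Ze80} then gives the following description.

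A \emph{link} is a subset $\{a,a+1\}$ of the set of entries of $\chi$. The constituents $\sigma$ of $I(\chi)$ correspond to the orientations of the links. An ordering of the entries is an exponent of $\sigma$ if, for every arrow $a\to b$, all copies of $a$ precede all copies of $b$. These are all the exponents, except that $(0,1,0)$ is an exponent of both constituents of $I(0,1,0)$, and likewise for $(1,0,1)$. The generic constituent is the one with all arrows of the form $a\to a+1$. It is generic for every Whittaker datum. For example, $1$ has the exponent $(1,0,-1)$, and $\sigma_\pm$ has the exponent $(h,\pm(h-1),-h)$.

\subsection{Degenerate principal series of $G$}\label{SS:dps}
Let $W$ be the Weyl group of $G$. We identify roots with coroots. Let $\alpha,\alpha'$ be the simple roots $\alpha_2,\alpha_4$ of $\SL_6$, or $\alpha_1,\alpha_6$ of $E_6$, in Bourbaki's numbering. The diagram automorphism exchanges them; we fix their order in Proposition \ref{P:ps}. They give fundamental weights $\varpi,\varpi'$ and maximal parabolics $Q,Q'$ with Levi factors $L,L'$. The Levi factor $M$ of $R=Q\cap Q'$ has type $A_1^3$ or $D_4$. Let $\Phi_M$, $W_M$ and $\rho_M$ be its root system, Weyl group and half-sum of positive roots. Put
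\[
\epsilon_1=\varpi,\qquad\epsilon_2=\varpi'-\varpi,\qquad\epsilon_3=-\varpi'.
\]
Then $\langle\epsilon_i,\epsilon_j\rangle=2\delta_{ij}-\frac23$. The group $W$ realizes all permutations of the $\epsilon_i$, and their pointwise stabilizer is $W_M$.

The minuscule orbit $W\varpi$ consists of $\epsilon_1,\epsilon_2,\epsilon_3$ and three $W_M$-orbits $O_1,O_2,O_3$ of size $2d$. This is the Peirce decomposition of the Jordan algebra. An element of $O_i$ has the form $-\epsilon_i/2+v$, with $v\ne0$ in the span of $\Phi_M$. We have $\langle\rho_M,v\rangle=e$ if $v$ is $M$-dominant, and $-e$ if $v$ is $M$-antidominant.

For a character $\chi$ of $T$ put
\[
\chi_M=\sum_i\chi_i\circ\epsilon_i,\qquad J(\chi)=\Ind_R^G(\chi_M),\qquad\lambda(\chi)=\chi_M+\rho_M.
\]
The character $\lambda(\chi)$ takes the value $1$ on the simple coroots of $M$, and
\begin{equation}\label{E:lambda}
\langle\lambda(\chi),\alpha\rangle=\chi_{12}-e,\qquad\langle\lambda(\chi),\alpha'\rangle=\chi_{23}-e.
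\end{equation}
The representation $J(\chi)$ is a quotient of the principal series induced from $\lambda(\chi)$. So \emph{every irreducible quotient of $J(\chi)$ has the exponent $\lambda(\chi)$}. By the geometric lemma, the exponents of $J(\chi)$ are the $w\lambda(\chi)$, for $w$ in $W^M=\{w\in W:w\Phi_M^+>0\}$.

Let $D'(u)=\Ind_{Q'}^G(u\circ\epsilon_3)$. Induction in stages gives surjections
\begin{equation}\label{E:JD}
J(u,h,-h)\to D(u),\qquad J(h,-h,u)\to D'(u).
\end{equation}
Conjugate inducing data give the same composition factors \cite[Lemma 5.4]{BDK86}. This applies to $D(u)$ and $D'(u)$, and to the $J(w\chi)$ for $w\in S_3$. We need two facts about reducibility.
\begin{enumerate}
\item[(R1)] Suppose $\chi_{23}$ is real. Then $\Ind_{R\cap L}^L(\chi_M)$ is irreducible if $\chi_{23}\ne\pm1,\pm d$, and has length two if $\chi_{23}=\pm d$. The same holds for $L'$ and $\chi_{12}$. See \cite[Proposition B.2]{BGS}.
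\item[(R2)] $D(\pm(h-1))$ is irreducible. For $E_6$ see \cite[Theorem 4.2]{HS20}. For $\SL_6$ it is the restriction of $1_{\GL_2}\times1_{\GL_4}$, which is irreducible \cite{Ze80} and has no self-twists.
\end{enumerate}

\subsection{An involution}
The group $H$ is the group of fixed points of an outer involution $c$ of $G$. For $\pi$ of finite length put $\pi^*=\pi^\vee\circ c$. This is an exact contravariant functor, and
\begin{equation}\label{E:star}
m(\pi^*)=m(\pi^\vee),\qquad J(\chi)^*\cong J(w_0\chi),\qquad\pi^*\text{ and }\pi\text{ have the same exponents}.
\end{equation}
The first statement is clear. For the others, compose $c$ with conjugation by an element of $G(F)$, so that it preserves the Borel subgroup and the maximal torus. It then acts on characters by $-w_G$, where $w_G\in W$ is the longest element. In particular it sends $\epsilon_i$ to $-\epsilon_{4-i}$. Now use that $J(\chi)^\vee\cong J(-\chi)$, and that passing to the contragredient also acts on exponents by $-w_G$.

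\section{Counting exponents}\label{S:exp}

Let $k(\chi)$ be the number of pairs $i<j$ with $\chi_{ij}=e$. Put $\kappa(\chi)=1$ if $\chi$ is one of
\[
(e,0,0),\quad(e,e,0),\quad(e,0,-e),\quad(1,0,-1),
\]
and $\kappa(\chi)=0$ otherwise.

\begin{prop}\label{P:count}
Let $\chi$ and $\chi'$ be characters of $T$.
\begin{enumerate}[(i)]
\item The exponent $\lambda(\chi)$ occurs in $J(\chi)$ at most $|S_\chi|\,(1+k(\chi)+\kappa(\chi))$ times.
\item Suppose $\lambda(\chi')$ is an exponent of $J(\chi)$ and $\chi'\notin S_3\chi$. Then $G=E_6$, the character $\chi'$ is one of $(5,4,0)$ and $(5,1,0)$, and $\chi$ is a permutation of the other.
\end{enumerate}
\end{prop}

\begin{proof}
We classify the $w\in W^M$ with $w\lambda(\chi)=\lambda(\chi')$. Put $\eta_a=w^{-1}\epsilon_a$. The triple $\eta=(\eta_1,\eta_2,\eta_3)$ determines the coset $W_Mw$. It therefore determines $w$, because $\lambda(\chi')$ has trivial stabilizer in $W_M$. Since $w\in W^M$, the weight $\eta_1$ is $M$-dominant and $\eta_3$ is $M$-antidominant.

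Let $x,x'\in\mathbb R^3$ be the real parts of $\chi,\chi'$, normalized to have sum zero. Pairing the real part of $w\lambda(\chi)=\lambda(\chi')$ with $\epsilon_a$, and comparing norms, we get
\begin{equation}\label{E:real}
2x'_a=\begin{cases}2x_i&\text{if }\eta_a=\epsilon_i,\\ \langle\rho_M,\eta_a\rangle-x_i&\text{if }\eta_a\in O_i,\end{cases}
\qquad\text{and}\qquad\|x'\|=\|x\|.
\end{equation}
The unitary parts are controlled by the following claim.

$(\dagger)$ \emph{If $\epsilon_j$ does not occur in $\eta$, then $\chi_{jl}\in\mathbb Z$ for some $l\ne j$ such that $\epsilon_l$ does not occur in $\eta$.}

Indeed, $w\epsilon_j$ then lies in some $O_i$, so there is $\beta\in w^{-1}\Phi_M$ with $\langle\epsilon_j,\beta\rangle=1$. The pairings of $\beta$ with the three $\epsilon$'s lie in $\{0,\pm1\}$ and add up to zero. Thus $\langle\epsilon_l,\beta\rangle=-1$ for one $l$, and the third pairing vanishes. This $\epsilon_l$ does not occur in $\eta$, since $\beta$ is orthogonal to each $\eta_a$. Finally, $\chi_{jl}+\langle\rho_M,\beta\rangle=\langle\lambda(\chi'),w\beta\rangle=\langle\rho_M,w\beta\rangle$, and $\rho_M$ is integral by \eqref{E:lambda}. This proves $(\dagger)$.

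Projecting $\eta_1+\eta_2+\eta_3=0$ to the span of the $\epsilon_i$ leaves three cases.

\textbf{Case 1:} $\eta$ is a permutation of $(\epsilon_1,\epsilon_2,\epsilon_3)$. Then $w$ fixes $\rho_M$, and $\chi'$ is the corresponding permutation of $\chi$. For $\chi'=\chi$ this gives at most $|S_\chi|$ elements $w$.

\textbf{Case 2:} $\eta_a=\epsilon_i$ and $\eta_b,\eta_c\in O_i$, where $b<c$. The weights $\eta_b$ and $\eta_c$ are opposite on $\Phi_M$, and $b=1$ or $c=3$. Hence $\eta_b$ is $M$-dominant and $\eta_c$ is $M$-antidominant. So $\eta$ is determined by $(a,i)$.

Let $j,l$ be the indices other than $i$. By \eqref{E:real} we have $x'_a=x_i$ and $x'_b-x'_c=e$, and then $x_j-x_l=\pm e$ by the equality of norms. By $(\dagger)$, $\chi_{jl}$ is real, so the unitary part of $\lambda(\chi)$ has the form $\mu\circ\epsilon_i$. That of $\lambda(\chi')$ is then $\mu\circ\epsilon_a$. Hence $\chi'_{bc}=e$, and $\chi'$ is obtained from $\chi$ by a permutation sending $i$ to $a$. For $\chi'=\chi$ there are $k(\chi)$ choices of $a$, and for each at most $|S_\chi|$ choices of $i$.

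\textbf{Case 3:} $\eta\in O_i\times O_j\times O_l$ with $i,j,l$ distinct. Here $\eta_1$ and $\eta_3$, and so $\eta$, are determined by $(i,j,l)$. By $(\dagger)$, all differences of entries of $\chi$ are integers. Thus $\lambda(\chi)$ is integral, and therefore $s=\chi'_{12}$ and $t=\chi'_{23}$ are integers. The pairings of $\rho_M$ with $\eta_1,\eta_2,\eta_3$ are $e,0,-e$. So \eqref{E:real} gives
\[
(\chi_{ij},\chi_{jl})=(e-2s,\ e-2t).
\]
Since $\|x'\|^2=\frac23(s^2+st+t^2)$, the equality of norms becomes
\[
(s+t-e)^2=st.
\]
The discriminant in $t$ is $s(4e-3s)$, so $0\le s\le4e/3$. The integral solutions are as follows; the last three occur only for $e=3$.
\[
\begin{array}{c||c|c|c||c|c|c}
(s,t)&(e,0)&(0,e)&(e,e)&(1,1)&(1,4)&(4,1)\\ \hline
\chi'&(e,0,0)&(e,e,0)&(e,0,-e)&(1,0,-1)&(5,4,0)&(5,1,0)\\ \hline
(\chi_i,\chi_j,\chi_l)&(0,e,0)&(e,0,e)&(-e,0,e)&(1,0,-1)&(1,0,5)&(0,5,4)
\end{array}
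\]
For $\chi'=\chi$ this gives at most $|S_\chi|\kappa(\chi)$ elements $w$, which proves (i). The last two columns give (ii).
\end{proof}

We call $\chi$ \emph{rigid} if exactly one composition factor $\pi$ of $J(\chi)$, counted with multiplicity, has the exponent $\lambda(\chi)$. In that case $\pi$ is the unique irreducible quotient of $J(\chi)$. Moreover $\pi^*\cong\pi$, because by \eqref{E:star} the functor $*$ permutes the composition factors of $J(\chi)$ and preserves exponents.

\begin{cor}\label{C:rigid}
The character $\chi$ is rigid in each of these cases:
\begin{enumerate}[(a)]
\item $k(\chi)=0$, $\chi\neq(1,0,-1)$, and $S_\chi$ is trivial or generated by $(12)$ or $(23)$;
\item $G=\SL_6$, $S_\chi$ is trivial, and $\chi_{13}\ne1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\pi$ be an irreducible quotient of $J(\chi)$. We show that the multiplicity of $\lambda(\chi)$ in $\pi$ reaches the bound of Proposition \ref{P:count}(i).

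(a) The bound is $|S_\chi|$, so we may assume $|S_\chi|=2$, say $\chi_{23}=0$. By (R1), $\xi=\Ind_{R\cap L}^L(\chi_M)$ is irreducible. By second adjointness it embeds in $r_{\bar Q}(\pi)$. It has the exponent $\lambda(\chi)$ twice, since the transposition of $\epsilon_2$ and $\epsilon_3$ is realized in $L$.

(b) Here $e=1$ and $k=k(\chi)\le2$, and $\kappa(\chi)=1$ exactly when $k=2$. So the bound is $2^k$. By \eqref{E:lambda}, $\lambda(\chi)$ vanishes on $k$ of the orthogonal coroots $\alpha,\alpha'$. These define a Levi with derived group $\SL_2^k$. Its principal series induced from $\lambda(\chi)$ is irreducible, and has the exponent $\lambda(\chi)$ with multiplicity $2^k$. It embeds in a Jacquet module of $\pi$, as in (a).
\end{proof}

\section{Lifting principal series}\label{S:ps}

We call $\chi$ \emph{good} if $\chi_{ij}\ne-d$ for all $i<j$. Every character has a good permutation. The next statement is a variant of \cite[Proposition 4.2]{BGS}. We include a proof because we need the exact range and normalization, and the higher Ext groups.

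\begin{prop}\label{P:ps}
For a suitable ordering of $\alpha,\alpha'$ and all good $\chi$,
\[
\Theta(I(\chi))\cong J(\chi)\qquad\text{and}\qquad\Ext^i_{\SL_3}(\Pi,I(\chi))=0\quad\text{for }i>0.
\]
\end{prop}

\begin{proof}
Let $P\supset\bar B$ be the parabolic with Levi $\{\diag(\det g^{-1},g)\}\cong\GL_2$. By \cite[Theorem 3.1 and \S4.5]{BGS}, $r_P(\Pi)$ has a submodule parabolically induced, from $L$ or $L'$, from the similitude Weil representation $\omega$ of a split quadratic space of dimension $2d+2$. As a $\GL_2$-module, the quotient is glued from copies of $|\det|^{d+1/2}$, copies of the principal series with parameter $(d,2d)$, and a family of principal series with parameter $(\,\cdot\,,d)$.

A character $(\mu_1,\mu_2)$ of the torus of $\GL_2$ is the character $(0,\mu_1,\mu_2)$ of $T$. Hence the Jacquet module of the above quotient has a finite filtration, on each piece of which one of the coroots $\alpha_{12}^\vee,\alpha_{13}^\vee$ of $\SL_3$ acts by $|\cdot|^{-d}$.

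The Jacquet module of $\omega$ is given by functions on the null cone \cite{Ku86}. The vertex contributes a quotient on which $\alpha_{23}^\vee$ acts by $|\cdot|^{-d}$. The punctured cone contributes a submodule $\Pi_0\subset r_{\bar B}(\Pi)$. It consists of the compactly supported sections of a $T\times G$-equivariant line bundle on $G/[R,R]$, and $T$ acts simply transitively on the fibers of $G/[R,R]\to G/R$. As a $T$-module, $\Pi_0\cong C_c^\infty(T)\otimes C^\infty(G/R)$ is projective.

If $\chi$ is good, then $\Ext^i_T(r_{\bar B}(\Pi)/\Pi_0,\chi)=0$ for all $i\ge0$. Frobenius reciprocity now gives the required vanishing, and
\[
\Theta(I(\chi))\cong(\Pi_0)_{T,\chi}\cong J(\iota\chi+\delta).
\]
Here $\iota$ comes from an algebraic automorphism of $T$, and $\delta$ is a character. Neither depends on $\chi$.

For real $\chi$ in general position and $w\in S_3$, we have $I(w\chi)\cong I(\chi)$. By Proposition \ref{P:count}(ii), $\iota w\chi+\delta=w'(\iota\chi+\delta)$ for some $w'\in S_3$. One $w'$ works for a Zariski dense set of $\chi$, so $\iota w=w'\iota$ and $w'\delta=\delta$. Thus $\iota$ normalizes $S_3$ and $\delta$ is $S_3$-invariant. This forces $\iota\in\pm S_3$ and $\delta=0$.

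By \eqref{E:lambda}, the trivial representation is a quotient of $J(\chi)$ only for $\chi=(d,0,-d)$. So $\iota$ fixes $(d,0,-d)$, by Theorem \ref{T:BGS}(d). Hence $\iota=1$ or $\iota=-w_0$, and exchanging $\alpha$ with $\alpha'$ turns the second case into the first.
\end{proof}

\begin{lemma}\label{L:faithful}
The functor $\Theta$ takes non-zero maps of finite-length representations to non-zero maps. If $\sigma$ is irreducible, then $\Theta(\sigma)$ is not a subquotient of any $D(u)$.
\end{lemma}

\begin{proof}
Let $M_1N_1\subset G$ be the standard parabolic of type $A_2\times A_2$, and let $(U_1,\psi_1)$ be a Whittaker datum for one $\SL_3$ factor of $M_1$. Consider the exact functor $\mathcal W(\pi)=(\pi_{N_1})_{U_1,\psi_1}$. The module $\Pi_{N_1}$ has the minimal representation of $E_6$ as an $\SL_3^3$-equivariant quotient, and the $(U_1,\psi_1)$-coinvariants of the latter are the regular representation $C_c^\infty(\SL_3)$. See the proofs of \cite[Propositions 10.1 and 5.2]{BGS}. We get a surjection
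\[
\mathcal W(\Theta(V))\to(C_c^\infty(\SL_3)\otimes V^\vee)_{\SL_3}\cong V^\vee,
\]
natural in $V$. This proves the first claim, and shows that $\mathcal W(\Theta(\sigma))\ne0$.

A minuscule weight is orthogonal to some root in each subsystem of type $A_2$. By the geometric lemma, $D(u)_{N_1}$ is therefore glued from representations induced from characters of parabolics that are non-minimal in both $\SL_3$ factors. So $\mathcal W(D(u))=0$.
\end{proof}

\begin{cor}\label{C:filtration}
Let $\chi$ be good, and let $0=V_0\subset\dots\subset V_r=I(\chi)$ be a composition series with factors $\sigma_i=V_i/V_{i-1}$. Then $J(\chi)$ has a filtration whose pieces are $\Theta(\sigma_1)$ and non-zero quotients of $\Theta(\sigma_2),\dots,\Theta(\sigma_r)$.
\end{cor}

\begin{proof}
The sequence $\Theta(\sigma_i)\to\Theta(V_i)\to\Theta(V_{i-1})\to0$ is exact, and its first map is non-zero by Lemma \ref{L:faithful}.
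\end{proof}

The next argument follows the use of Ext vanishing by Chen and Zou \cite{CZ} for classical dual pairs.

\begin{lemma}\label{L:exact}
Let $\chi$ be a character of $T$. If $G=\SL_6$, assume that it is not a permutation of $(1,0,-1)$. Then $\Theta$ is exact on finite-length representations whose constituents all occur in $I(\chi)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a constituent of $I(\chi)$. Reverse its arrows, and add an arrow $a+d\to a$ whenever both ends are entries of $\chi$. A cycle would require three numbers in $\{d,\pm1\}$ with sum zero, which happens only in the excluded case. So there is a good permutation $\chi'$ of $\chi$ such that $w_0\chi'$ is an exponent of $\sigma$. This gives an exact sequence $0\to K\to I(\chi')\to\sigma\to0$.

By Proposition \ref{P:ps}, $\Ext^i(\Pi,\sigma)$ embeds in $\Ext^{i+1}(\Pi,K)$ for $i>0$. The category of smooth representations has finite cohomological dimension. By descending induction on $i$, we get $\Ext^i(\Pi,\sigma)=0$ for all $i>0$ and all constituents $\sigma$. The lemma follows, since $\Hom_{\SL_3}(\Pi,V)$ is the linear dual of $\Theta(V)$.
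\end{proof}

\section{Howe duality}\label{S:howe}

\subsection{Constituents of principal series}

\begin{prop}\label{P:main}
Let $\sigma$ be a constituent of $I(\chi_0)$, where $|S_{\chi_0}|\le2$. Exclude $\sigma=\St$ if $G=\SL_6$, and $\sigma=1$ if $G=E_6$. Then $\sigma$ has a good exponent $\chi$ such that:
\begin{enumerate}[(i)]
\item exactly one composition factor $\pi$ of $\Theta(\sigma)$ has the exponent $\lambda(\chi)$, and $\theta(\sigma)=\pi$;
\item $\pi$ occurs once in $J(\chi)$, and $\pi^*\cong\pi$.
\end{enumerate}
Moreover, $\theta(\sigma_\pm)\cong D(\pm(h-1))$.
\end{prop}

\begin{proof}
For every good exponent $\chi$ of $\sigma$, the representation $\Theta(\sigma)$ is a non-zero quotient of $J(\chi)$. So (i) and (ii) hold if $\sigma$ has an exponent that is good and rigid.

\textbf{Step 1: finding such an exponent.} To the arrows of $\sigma$ add $a+d\to a$ and, if $G=E_6$, also $a\to a+3$, whenever both ends are entries of $\chi_0$. If there is no cycle, order the entries along the arrows, keeping equal entries adjacent. This gives a good exponent $\chi$.

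Let $G=E_6$. If there is no cycle, then $k(\chi)=0$, and $\chi\neq(1,0,-1)$ because $\sigma\ne1$. So Corollary \ref{C:rigid}(a) applies. A cycle requires three numbers in $\{4,-3,\pm1\}$ with sum zero, and these must be $4,-3,-1$. Then $\sigma$ has the exponent $(3,4,0)$ or $(4,0,1)$.

Let $G=\SL_6$. A cycle occurs only for $\sigma=\St$. If $\chi$ has two equal entries, Corollary \ref{C:rigid}(a) applies unless $\chi$ is $(1,0,0)$ or $(1,1,0)$. If the entries are distinct, Corollary \ref{C:rigid}(b) applies unless $\chi=(1,u,0)$. In that case, if $u$ is not joined by an arrow to one of its neighbors, we exchange the two and apply (b). If $u$ is joined to both, then $u$ and $1-u$ lie in $\{2,\pm1\}$, so $\chi$ is $(1,2,0)$ or $(2,0,1)$.

The following representations remain.
\begin{enumerate}
\item[(I)] $\sigma$ has the exponent $\chi=(e,d,0)$ or $\chi=(d,0,1)$.
\item[(II)] $G=\SL_6$, and $\sigma$ is non-generic with the exponent $\chi=(0,1,0)$ or $\chi=(1,0,1)$.
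\end{enumerate}

\textbf{Step 2: the lifts of $\sigma_\pm$.} These are covered by Step 1. For $G=E_6$ they have the good rigid exponents $(2,-2,1)$ and $(-1,2,-2)$. By \eqref{E:JD} and (R2), $\theta(\sigma_+)\cong D'(1)\cong D(1)$ and $\theta(\sigma_-)\cong D(-1)$. For $G=\SL_6$, the exponent $(1,0,-1)$ is good and rigid. Since $\lambda(1,0,-1)$ is real and dominant, it is an exponent of the spherical constituent of $J(1,0,-1)$. That constituent is $D(0)$, by \eqref{E:JD} and (R2). So $\theta(1)\cong D(0)$.

\textbf{Step 3: cases (I) and (II).} The listed $\chi$ are good. We claim that at most two composition factors of $J(\chi)$ have the exponent $\lambda(\chi)$, and that one of them is $\pi'=\theta(\sigma')$ for a constituent $\sigma'\not\cong\sigma$ of $I(\chi)$ covered by Step 1.

In case (I), the bound of Proposition \ref{P:count}(i) is $2$. We have $\chi=(h-1,h,-h)$ or $\chi=(h,-h,1-h)$. By \eqref{E:JD} and Step 2 we can take $\sigma'=\sigma_+$ or $\sigma_-$, respectively.

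In case (II), the bound is $4$. But $\lambda(\chi)$ vanishes on a simple coroot, so an irreducible representation with this exponent has it at least twice, as in the proof of Corollary \ref{C:rigid}(b). Take $\sigma'$ to be the generic constituent. It also has the exponent $\chi$, so $\theta(\sigma')$ is a quotient of $J(\chi)$. This proves the claim.

By Corollary \ref{C:filtration}, $\pi'$ occurs in the kernel of $J(\chi)\to\Theta(\sigma)$. This leaves exactly one factor $\pi$ of $\Theta(\sigma)$ with the exponent $\lambda(\chi)$, which proves (i). By Step 1, $\pi'$ occurs once in $J(\chi)$ and is fixed by $*$. Hence $\pi\not\cong\pi'$, and $\pi$ occurs once. Since $*$ preserves the set $\{\pi,\pi'\}$, it fixes $\pi$.
\end{proof}

\subsection{Representations induced from supercuspidals}
Let $P$ be as in the proof of Proposition \ref{P:ps}. For a unitary supercuspidal representation $\tau$ of $\GL_2$ and $r\in\mathbb R$, put $\sigma_{\tau,r}=\Ind_P^{\SL_3}(\tau\otimes|\det|^r)$. This representation is irreducible and $\psi$-generic, and it is not in the boundary. Every irreducible representation of $\SL_3$ is of this form, or supercuspidal, or a constituent of a principal series.

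\begin{prop}\label{P:cusp}
The lift $\pi=\Theta(\sigma_{\tau,r})$ is irreducible, its cuspidal support is on a Levi of type $A_1\times A_1$, and $m(\pi)=m(\pi^\vee)=1$.
\end{prop}

\begin{proof}
By \cite[Proposition 4.2 and Corollary 4.4]{BGS}, after exchanging $Q$ and $Q'$ if necessary,
\[
\Theta(\sigma_{\tau,r})\cong\Ind_Q^G(\xi\otimes|\varpi|^{\pm r}).
\]
Here the sign is fixed, and $\xi=\Theta_{\mini}(\tau)$ is the lift of $\tau$ through $\omega$, a unitary representation. Theorem \ref{T:BGS}(a), applied at $r=0$, shows that $\xi$ is irreducible. Its cuspidal support is on the Levi $M_0$ given by the subsystem $D_2\subset D_{d+1}$; see \cite{Ku86} or \cite[Proposition B.2]{BGS}.

We claim that $N_G(M_0)\subset L$. In $E_6$ there are $270$ subsystems of type $A_1\times A_1$, all conjugate, while $D_2$ has $10$ conjugates in $D_5$. So the stabilizers in $W$ and in the Weyl group of $L$ both have order $51840/270=1920/10$. For $\SL_6$ the corresponding orders are $720/45=48/3$. This proves the claim. By a theorem of Roche \cite{Ro02}, the inclusion $N_G(M_0)\subset L$ makes $\Ind_Q^G$ an equivalence between corresponding Bernstein components supported on $M_0$. Hence $\Theta(\sigma_{\tau,r})$ is irreducible for all $r$.

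The contragredient of $\Theta(\sigma_{\tau,r})$ is the complex conjugate of $\Theta(\sigma_{\tau,-r})$. Parts (b) and (c) of Theorem \ref{T:BGS} now give
\[
1\le m(\Theta(\sigma_{\tau,r})^\vee)=m(\Theta(\sigma_{\tau,-r}))\le1
\]
for all $r$.
\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
The irreducible representations not covered by Propositions \ref{P:main} and \ref{P:cusp} are tempered, except for $\sigma=1$ when $G=E_6$. So part (i) follows from these propositions and Theorem \ref{T:BGS}(a),(e).

For (ii), we first note that for every character $\chi$ we have, in the Grothendieck group,
\begin{equation}\label{E:sum}
\sum_\sigma\theta(\sigma)\le J(\chi),
\end{equation}
where $\sigma$ runs over the constituents of $I(\chi)$. Indeed, we may assume that $\chi$ is good. For $G=E_6$ we then use Lemma \ref{L:exact}, and for $G=\SL_6$ we use Corollary \ref{C:filtration} and part (i).

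Suppose that $\pi$ is an irreducible summand of both $\theta(\sigma)$ and $\theta(\sigma')$, with $\sigma\not\cong\sigma'$. The cuspidal support of $\pi$ shows that $\sigma$ and $\sigma'$ belong to the same one of the three classes above. By Theorem \ref{T:BGS}(a) they are not both tempered, so they are not supercuspidal. If both have the form $\sigma_{\tau,r}$, then $\sigma\oplus\sigma'$ is a quotient of $\Theta(\pi)$. Theorem \ref{T:BGS}(b) gives $m(\pi^\vee)\ge2$, contrary to Proposition \ref{P:cusp}.

So $\sigma$ and $\sigma'$ are constituents of principal series $I(\chi)$ and $I(\chi')$. Suppose $\chi'\in S_3\chi$. Then $|S_\chi|\le2$, and Proposition \ref{P:main} applies to at least one of $\sigma,\sigma'$. Thus $\pi$ occurs once in $J(\chi)$, which contradicts \eqref{E:sum}.

Hence $\chi'\notin S_3\chi$. We may assume that $\sigma$ is not tempered, and that $\chi$ is a good exponent of $\sigma$. Then $\pi$ has the exponent $\lambda(\chi)$, and it occurs in $J(\chi')$ by \eqref{E:sum}. By Proposition \ref{P:count}(ii), $G=E_6$, the character $\chi$ is one of $(5,4,0)$ and $(5,1,0)$, and $\chi'$ is a permutation of the other. In particular $\sigma$ is non-generic and $\sigma'$ is not tempered. By symmetry, $\sigma'$ is non-generic as well. \qed

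\section{The boundary and the big theta lift}\label{S:big}

\begin{lemma}\label{L:boundary}
Let $\sigma$ be irreducible with the exponent $(h,u,-h)$. Then $\theta(\sigma)$ is a quotient of $D(u)$ and $u\ne3h-1$, or it is a quotient of $D'(u)$ and $u\ne1-3h$. If $u=\pm(h-1)$ then $\sigma=\sigma_\pm$. Otherwise $\sigma$ is $\psi$-generic.
\end{lemma}

\begin{proof}
The last two statements follow from \S\ref{SS:sl3}.

Suppose that $I(h,u,-h)$ is irreducible. For each good permutation $\chi$ of $(h,u,-h)$, the representation $J(\chi)\cong\Theta(\sigma)$ has the unique irreducible quotient $\theta(\sigma)$. Let $Y=\{-h,-3h,3h-1\}$. If $u\notin Y$, then $(u,h,-h)$ is good, and \eqref{E:JD} gives the first alternative. If $u\notin-Y$, then $(h,-h,u)$ is good, and we get the second. The sets $Y$ and $-Y$ are disjoint.

Otherwise $u=\pm(h+1)$ or $u=\pm(h-1)$. If $u=0$, then $\theta(\sigma)\cong D(0)$ by Proposition \ref{P:main}. If $u<0$, then $u$ and $h$ are not linked, so $(u,h,-h)$ is an exponent of $\sigma$. It equals $(-2,1,-1)$ for $\SL_6$, and $(-3,2,-2)$ or $(-1,2,-2)$ for $E_6$. Each of these is good, and rigid by Corollary \ref{C:rigid}(a). So \eqref{E:JD} gives the first alternative. If $u>0$, the exponent $(h,-h,u)$ gives the second in the same way.
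\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
We first show that the listed lifts are reducible. For $\sigma=1$ and $G=E_6$ this is Theorem \ref{T:BGS}(e). For the others it suffices, by Lemma \ref{L:faithful}, to see that $\theta(\sigma)$ is a constituent of some $D(u)$. If $\sigma$ is in the boundary, this is Lemma \ref{L:boundary}. The only listed representations left are those with the exponent $(h+1,h,-h)$ or $(h,-h,-h-1)$. These exponents are good, and rigid by Corollary \ref{C:rigid}, so \eqref{E:JD} applies.

Now let $\sigma$ be outside the list. By Theorem \ref{T:BGS}(a) and Proposition \ref{P:cusp}, we may assume that it is a non-tempered constituent of a principal series. Let $\chi$ and $\pi=\theta(\sigma)$ be as in Proposition \ref{P:main}. Since $\pi$ occurs once in $\Theta(\sigma)$, it is enough to show that $\pi$ is a submodule.

Assume that no $\chi_{ij}$ equals $\pm d$. Then $w_0\chi$ is good, and $\sigma$ is a quotient of $I(w_0\chi)$. By Lemma \ref{L:exact}, $\Theta(\sigma)$ embeds in $J(w_0\chi)\cong J(\chi)^*$. By \eqref{E:star}, every irreducible submodule of $J(\chi)^*$ has the exponent $\lambda(\chi)$. So an irreducible submodule of $\Theta(\sigma)$ must be $\pi$.

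Otherwise $\sigma$ is a constituent of $I(h,\pm(h-1),-h)$ other than $\sigma_\pm$ and $\St$. Thus it has the exponent $(e,d,0)$ or $(d,0,1)$.

Let $G=E_6$. We treat the exponent $(3,4,0)$; for $(4,0,1)$ exchange the roles of $Q$ and $Q'$. By (R1), the kernel of $J(3,4,0)\to D(1)$ is a quotient of $J(3,0,4)$, and $J(3,0,4)\cong J(0,3,4)$. Since $\pi\not\cong D(1)=\theta(\sigma_+)$, we see that $\pi$ is a quotient of $J(0,3,4)$. The character $(0,3,4)$ is rigid by Corollary \ref{C:rigid}(a). Hence $\pi\cong\pi^*$ is the unique irreducible submodule of $J(4,3,0)$. On the other hand, $\sigma$ has the exponent $(0,3,4)$, so it is a quotient of $I(4,3,0)$. By Lemma \ref{L:exact}, $\Theta(\sigma)$ embeds in $J(4,3,0)$, and so it contains $\pi$.

Let $G=\SL_6$. Here $\sigma$ is a proper submodule of a representation $V$ induced from $\St\otimes|\det|^{-3/2}$ on one of the two maximal parabolics. By Lemma \ref{L:faithful}, $\Theta(\sigma)$ is a proper quotient of $\Theta(V)$. So it suffices to show that $\Theta(V)$ has length two. By \cite[\S4.2 and Remark B.3]{BGS}, $\Theta(V)$ is induced from a twist of the Speh representation of $\GL_4$ and a character of $\GL_2$. It has the same cuspidal support as $J(1,0,-1)$. Thus, up to contragredient and semisimplification, it is the restriction of $Z([0,1],[1,2])\times Z[2,3]$, in the notation of Zelevinsky segments. The class of this product is
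\[
Z[0,1]\times Z[1,2]\times Z[2,3]\ -\ Z[0,2]\times Z[1,1]\times Z[2,3].
\]
The two terms have six and four distinct constituents \cite[Theorem 7.1]{Ze80}. Their multiplicities are values of Kazhdan--Lusztig polynomials for $S_3$ (see \cite{He07}), so they are all one. No constituent has a self-twist, and hence $\Theta(V)$ has length two.
\end{proof}

\section{Ping-pong}\label{S:pp}

\begin{lemma}\label{L:D}
If $u\ne3h-1$, then $m(D(u))=m(D'(-u))=1$.
\end{lemma}

\begin{proof}
Since $D'(-u)\cong D(u)\circ c$, it suffices to treat $D(u)$. Embed $G/Q$ in the projectivization of the minuscule representation of highest weight $\varpi$. The group $H$ fixes a linear form $\ell$ on this representation. Over $\bar F$ it has two orbits on $G/Q$. One is the transverse hyperplane section $\ell=0$, a flag variety $H/Q_H$. The other is its complement, the variety of primitive idempotents, with stabilizer $\SL_2\times\Sp_4$ or $\Spin_9$. See \cite{LM01,SV00}. These stabilizers are simply connected, so by Kneser's theorem there are also two orbits over $F$.

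The modular character of $Q$ is $|\varpi|^{6h}$. That of $Q_H$ is $|\varpi|^{6h-1}$, by the adjunction formula, and $\varpi:Q_H\to F^\times$ is surjective. So the closed orbit supports an invariant functional only if $u+3h=6h-1$. The open orbit supports at most one. Hence $m(D(u))\le1$.

View $f\in D(u)$ as a function on the cone over $G/Q$, homogeneous of degree $-u-3h$. Its product with $(u-3h)\circ\ell$ is a density on $G/Q$. The integral of this density is an $H$-invariant functional, convergent when the real part of $u$ is large. Since $\ell$ is a local coordinate along its zero set, the integral is a finite sum of Tate integrals. It therefore continues holomorphically to all $u\ne3h-1$. It is non-zero on a suitable $f$ supported in the open orbit.
\end{proof}

The next lemma takes the place of the hermitian hypothesis in \cite{BGS}.

\begin{lemma}\label{L:dual}
Let $\sigma$ be irreducible, and let $\pi$ be an irreducible quotient of $\Theta(\sigma)$. Then $m(\pi)=m(\pi^\vee)$.
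\end{lemma}

\begin{proof}
If $\sigma$ is tempered, then $\pi^\vee\cong\bar\pi$. If $\sigma=\sigma_{\tau,r}$, use Proposition \ref{P:cusp}. In the other cases it suffices, by \eqref{E:star}, to know that $\pi^*\cong\pi$. This is Proposition \ref{P:main}, unless $G=E_6$ and $\sigma=1$. In that case $\pi_{21}$ and $\pi_{57}$ are quotients of $J(1,0,-1)$. By Proposition \ref{P:count}(i), they are its only factors with the exponent $\lambda(1,0,-1)$. So $*$ permutes them. It fixes each, because they have different numbers of exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Call $\pi$ a \emph{lift} if it is a quotient of $\Theta(\sigma)$ for an irreducible $\sigma$. If $m(\pi^\vee)\ne0$, then $\Theta(\pi)$ is non-zero and of finite length by Theorem \ref{T:BGS}(b), so $\pi$ is a lift. In the same way, $m(\pi)\ne0$ implies that $\pi^\vee$ is a lift. In either case Lemma \ref{L:dual} applies. Hence $m(\pi)=m(\pi^\vee)$ for every irreducible $\pi$.

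Suppose $m(\pi)\ne0$. Then $\pi$ is a quotient of some $\Theta(\sigma)$. If $\sigma$ is not in the boundary, Theorem \ref{T:BGS}(c) gives
\[
1\le m(\pi)\le m(\Theta(\sigma))\le\dim\sigma_{U,\psi}\le1.
\]
So $m(\pi)=1$ and $\sigma$ is $\psi$-generic. If $\sigma$ is in the boundary, Lemmas \ref{L:boundary} and \ref{L:D} show that $m(\pi)=1$, and that $\sigma$ is $\psi$-generic or one of $\sigma_\pm$. In all cases $\pi=\theta(\sigma)$, by Theorem \ref{T:A}(i).

Conversely, let $\pi=\theta(\sigma)$ with $\sigma$ a $\psi$-generic representation. Then $\sigma$ is a quotient of $\Theta(\pi)$, so $m(\pi)=m(\pi^\vee)\ge1$ by Theorem \ref{T:BGS}(b). The representations $\theta(\sigma_\pm)\cong D(\pm(h-1))$ are distinguished by Lemma \ref{L:D}. Finally, Theorem \ref{T:A}(ii) shows that $\sigma$ is unique and that the two cases are disjoint.
\end{proof}

\end{document}
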